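\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\rest}{\upharpoonright}

\begin{document}

\title[$\R$-embeddable subfamilies in the Sacks model]{On extracting $\R$-embeddable subfamilies in the Sacks model with a single fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call an almost disjoint family $\R$-embeddable when some real sequence converges along each of its members, with different limits along different members. Guzm\'an, Hru\v{s}\'ak and Koszmider proved that the Sacks model satisfies the following extraction principle:
\begin{itemize}
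\item each almost disjoint family of cardinality $\mathfrak c$ has an $\R$-embeddable subfamily of the same cardinality.
\end{itemize}
We give a short proof of their theorem. It consists of one fusion, which concerns a single arbitrary subset of $\N$, and one use of the pressing down lemma.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{almost disjoint family} is a collection $\A$ of infinite subsets of $\N$ whose pairwise intersections are finite. It is \emph{$\R$-embeddable} if for some $f:\N\to\R$ the limits $\lim_{k\in A}f(k)$, for $A\in\A$, exist and are pairwise distinct. The classical family of Luzin (\cite{luzin}) has cardinality $\omega_1$ and none of its uncountable subfamilies is $\R$-embeddable. Guzm\'an, Hru\v{s}\'ak and Koszmider showed in \cite{ghk} that in the Cohen model the same can happen to a family of cardinality $\mathfrak c=\omega_2$. Their main result (\cite[Theorem 31]{ghk}), which they later applied in \cite{spheres}, goes in the opposite direction, and it is the result reproved here:
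\begin{itemize}
\item In the Sacks model each almost disjoint family of cardinality $\mathfrak c$ has an $\R$-embeddable subfamily of cardinality $\mathfrak c$ (Theorem \ref{main}).
\end{itemize}

The only earlier proof known to us is the one in \cite[Section 5]{ghk}. It develops continuous conditions and the compact sets attached to them, and invokes continuous reading of names. One fusion makes a pair of conditions ``decisive'': the possible values of a name below the two conditions have either always finite or always infinite intersections. A second fusion runs the first one at each of its steps. Finally, a $\Delta$-system of isomorphic conditions and names is used to exclude the infinite alternative.

We keep two ideas of that proof. The first is the dichotomy for pairs of conditions which split at the first coordinate. The second is that the Sacks real added at this coordinate should provide the limit. The simplification comes from the following observations:
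\begin{itemize}
\item An infinite intersection need not be secured all at once. It is enough to add one common element at each step. Thus a single fusion meeting obviously dense sets replaces the nested ones, and it reads the name as well.
\item The infinite alternative need not be excluded by a forcing argument. We code every set of the family separately (Proposition \ref{coding}) and find $\omega_2$ sets with the same code. Almost disjointness is used only then, in the final model. Names for different sets are never compared, so $\Delta$-systems and isomorphisms of conditions are not needed.
\end{itemize}
Determined and continuous conditions are not needed either, and no result of \cite{ghk} is used. We quote only the basic properties of the iteration established by Baumgartner and Laver in \cite{bl}.

The remaining techniques are well known. Fusion and amalgamation (Lemmas \ref{fusion} and \ref{amalgamation}) go back to \cite{bl}, and we include their proofs in the notation of, e.g., \cite{gg}. Lemma \ref{pairs} is an analogue for the iteration of Mycielski's theorem (\cite{mycielski}). Indexing by square matrices appears in the coding of names due to Fischer and Schrittesser (see \cite[Section 2]{fs}). Studying a set of $\omega_2$ reals through the next Sacks real over an intermediate model goes back at least to Miller (\cite{miller}).

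Section 2 contains an elementary criterion for $\R$-embeddability and Section 3 contains the forcing argument. We identify $m\in\N$ with $\{0,\dots,m-1\}$, and $2^\omega$ with the Cantor set in $\R$. The set of branches of a tree $u$ is $[u]$. Stronger conditions are smaller, and pairs of conditions are ordered coordinatewise.

\section{Preliminaries}

The following criterion is a variant of \cite[Lemma 4]{ghk}.

\begin{lemma}\label{criterion}
Let $\{A_i\mid i\in I\}$ be an almost disjoint family and let $x_i\in 2^\omega$, for $i\in I$, be distinct. Suppose that for every $n\geq 1$ there is $m\in\N$ such that
$$x_i\rest n\neq x_j\rest n\quad\text{implies}\quad A_i\cap A_j\subseteq m.$$
Then $\{A_i\mid i\in I\}$ is $\R$-embeddable.
\end{lemma}

\begin{proof}
For $k\in\N$ choose any $j\in I$ with $k\in A_j$ and put $f(k)=x_j$. If there is no such $j$, put $f(k)=0$. Fix $i$ and $n$, and take $m$ as in the hypothesis. If $k\in A_i\setminus m$ and $j$ was chosen for $k$, then $A_i\cap A_j\not\subseteq m$, so $f(k)\rest n=x_i\rest n$. Hence $\lim_{k\in A_i}f(k)=x_i$.
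\end{proof}

\section{$\R$-embeddability in the Sacks model}

A \emph{Sacks tree} is a nonempty subtree of $2^{<\omega}$ with a splitting node above each of its nodes. Let $\SSS_\alpha$ be the countable support iteration of length $\alpha$ of the forcing with Sacks trees, and let $\PP=\SSS_{\omega_2}$. So a condition $p\in\PP$ assigns to each $\alpha<\omega_2$ an $\SSS_\alpha$-name $p(\alpha)$ for a Sacks tree, which is the name for $2^{<\omega}$ outside a countable set $supp(p)$. We have $q\leq p$ if $q\rest\alpha\Vdash q(\alpha)\subseteq p(\alpha)$ for all $\alpha$. We treat $p(0)$ as an actual tree.

The $\alpha$-th Sacks real is denoted by $g_\alpha$. A condition $p$ is in the generic filter if and only if each $g_\alpha$ is a branch of the tree named by $p(\alpha)$. (For the ``if'' part, note that any condition forcing the latter statement extends $p$.)

The \emph{Sacks model} is $V[G]$, where $V$ satisfies {\sf CH} and $G$ is $\PP$-generic over $V$. Let $G_\delta$ be the restriction of $G$ to $\SSS_\delta$. We use the following standard facts from \cite{bl}:
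\begin{enumerate}
\item[(S1)] The cardinals $\omega_1$ and $\omega_2$ are preserved, $\mathfrak c=\omega_2$ in $V[G]$, and {\sf CH} holds in $V[G_\delta]$ for every $\delta<\omega_2$.
\item[(S2)] If $\delta\leq\omega_2$ has uncountable cofinality, then each real of $V[G_\delta]$ belongs to $V[G_\gamma]$ for some $\gamma<\delta$.
\item[(S3)] If $\delta<\omega_2$, then $V[G]$ is a generic extension of $V[G_\delta]$ by the forcing $\PP$ as defined in $V[G_\delta]$.
\end{enumerate}

For a Sacks tree $u$ put $u*\emptyset=u$, and let $u*(s^\frown i)$ consist of the nodes of $u*s$ comparable with $t^\frown i$, where $t$ is the shortest splitting node of $u*s$. The sets $[u*s]$ for $s\in 2^n$ partition $[u]$. Write $v\leq_n u$ if $v*s\subseteq u*s$ for all $s\in 2^n$. Equivalently, $v\subseteq u$ and the two trees have the same first $n$ levels of splitting nodes. If $v_s\subseteq u*s$ are Sacks trees for $s\in 2^n$, then their union $v$ satisfies $v*s=v_s$.

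\begin{definition}
Let $p,q\in\PP$, let $F\subseteq\omega_2$ be finite and let $n\in\N$.
\begin{enumerate}
\item For $\sigma:F\to 2^n$, the condition $p*\sigma$ is obtained from $p$ by replacing $p(\alpha)$ with a name for $p(\alpha)*\sigma(\alpha)$ at each $\alpha\in F$.
\item $q\leq_{F,n}p$ means that $q\leq p$ and $q\rest\alpha\Vdash q(\alpha)\leq_n p(\alpha)$ for each $\alpha\in F$.
\end{enumerate}
\end{definition}

The relation $\leq_{F,n}$ is transitive and gets stronger as $F$ and $n$ grow. Moreover, $q\leq_{F,n}p$ implies $q*\sigma\leq p*\sigma$ for all $\sigma:F\to 2^n$.

\begin{lemma}[Fusion]\label{fusion}
Suppose that $p_{n+1}\leq_{F_n,n}p_n$ for $n\geq 1$, where the finite sets $F_n$ increase and their union includes every $supp(p_n)$. Then there is $q\in\PP$ such that $q\leq_{F_n,n}p_n$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Let $q$ be trivial outside $\bigcup_nF_n$, and define it recursively so that $q\rest\alpha\leq p_n\rest\alpha$ for all $n$. If $\alpha\in F_n$, then $q\rest\alpha$ forces that the trees $p_j(\alpha)$ decrease and that $p_{j+1}(\alpha)\leq_j p_j(\alpha)$ for $j\geq n$. So it forces that their intersection is a Sacks tree which is $\leq_n p_n(\alpha)$. Let $q(\alpha)$ name this intersection.
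\end{proof}

\begin{lemma}[Amalgamation]\label{amalgamation}
Suppose that $0\in F$, that $\sigma,\tau:F\to 2^n$ satisfy $\sigma(0)\neq\tau(0)$, and that $r\leq p*\sigma$ and $t\leq p*\tau$. Then there is $q\leq_{F,n}p$ such that $q*\sigma\leq r$ and $q*\tau\leq t$.
\end{lemma}

\begin{proof}
Let $p'(\alpha)$ be a name for the tree
$$\begin{cases}
p(\alpha)&\text{if } r\rest\alpha\notin\dot G_\alpha,\\
r(\alpha)&\text{if } r\rest\alpha\in\dot G_\alpha\text{ and }\alpha\notin F,\\
r(\alpha)\cup\bigcup\{p(\alpha)*s\mid s\in 2^n,\ s\neq\sigma(\alpha)\}
&\text{if } r\rest\alpha\in\dot G_\alpha\text{ and }\alpha\in F,
\end{cases}$$
taking the trivial name outside $F\cup supp(p)\cup supp(r)$. Then $p'\leq_{F,n}p$. Since $r\rest\alpha$ forces $(p'*\sigma)(\alpha)=r(\alpha)$, induction on $\alpha$ gives $p'*\sigma\leq r$.

The conditions $p*\tau$ and $p'*\tau$ have the same tree at coordinate $0$, and this tree is incompatible with $r(0)$. So for $\alpha>0$ the condition $(p*\tau)\rest\alpha$ forces the first case above. Hence $t\leq p*\tau\leq p'*\tau$. Repeating the construction with $p',\tau,t$ in place of $p,\sigma,r$, we get $q\leq_{F,n}p'$ with $q*\tau\leq t$. Also $q*\sigma\leq p'*\sigma\leq r$.
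\end{proof}

Let $M_n=(2^n)^n$ be the set of binary $n\times n$ matrices and let $M=\bigcup_{n\geq1}M_n$. For an infinite matrix $z\in(2^\omega)^\omega$, its top row is $z(0)$ and its $n\times n$ \emph{corner} is $z[n]=(z(i)\rest n)_{i<n}\in M_n$. The same terminology applies to finite matrices.

In the next lemma and in Proposition \ref{coding} the ground model is an arbitrary model $W$ of {\sf ZFC}, and $\PP$ is defined in $W$.

\begin{lemma}\label{pairs}
In $W$, let $p\in\PP$ and let $D_n\subseteq\PP\times\PP$ be dense and open for $n\geq1$. Then there are $q\leq p$ and conditions $(q_\sigma\mid\sigma\in M)$ such that:
\begin{enumerate}
\item $q_\tau\leq q_\sigma$ whenever $\sigma$ is a corner of $\tau$,
\item $(q_\sigma,q_\tau)\in D_n$ whenever $\sigma,\tau\in M_n$ and $\sigma(0)\neq\tau(0)$,
\item $q$ forces that there is $z\in(2^\omega)^\omega$ such that $z(0)\notin W$ and every $q_{z[n]}$ is in the generic filter.
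\end{enumerate}
\end{lemma}

\begin{proof}
We construct conditions $p_1=p,p_2,\dots$ and distinct ordinals $\alpha_0=0,\alpha_1,\dots$. The ordinals are chosen by the usual bookkeeping, so that they eventually list all elements of each $supp(p_n)$. Put $F_n=\{\alpha_i\mid i<n\}$ and identify $\sigma\in M_n$ with the map $\alpha_i\mapsto\sigma(i)$ on $F_n$.

Given $p_n$ and $F_n$, go through the finitely many pairs $\sigma,\tau\in M_n$ with $\sigma(0)\neq\tau(0)$, each time using the density of $D_n$ and Lemma \ref{amalgamation}. As $D_n$ is open, this yields $p_{n+1}\leq_{F_n,n}p_n$ such that $(p_{n+1}*\sigma,p_{n+1}*\tau)\in D_n$ for all these pairs. Take $q$ from Lemma \ref{fusion} and put $q_\sigma=q*\sigma$. Then (1) is clear, and (2) holds because $q\leq_{F_n,n}p_{n+1}$.

For (3), let $H$ be a generic filter containing $q$ and let $u_i$ be the tree named by $q(\alpha_i)$. Let $z(i)\in 2^\omega$ be the unique sequence such that $g_{\alpha_i}\in[u_i*(z(i)\rest n)]$ for all $n$. Then every $q*z[n]$ is in $H$. The real $g_0$ is not in $W$, and it is the only common branch of the trees $q(0)*(z(0)\rest n)$. Since $q(0)\in W$, it follows that $z(0)\notin W$.
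\end{proof}

\begin{definition}
A \emph{code} is a function $c:M\to\wp(\N)$. For $y\in(2^\omega)^\omega$ put
$$\widehat c(y)=\bigcup_{n\geq 1}c(y[n]).$$
The code $c$ is \emph{tame} if for every $n\geq1$ there is $m\in\N$ such that, whenever $y(0)\rest n\neq y'(0)\rest n$, the set $\widehat c(y)\cap\widehat c(y')$ is either infinite or included in $m$.
\end{definition}

\begin{proposition}\label{coding}
Let $H$ be $\PP$-generic over $W$. In $W[H]$, every $A\subseteq\N$ is of the form $\widehat c(z)$, where $c$ is a tame code, $c\in W$ and $z(0)\notin W$.
\end{proposition}

\begin{proof}
Work in $W$. Fix a name $\dot A$ for a subset of $\N$ and $p\in\PP$. It suffices to find $q\leq p$ forcing the conclusion for $\dot A$. For $r\in\PP$ put
$$a(r)=\{k\in\N\mid r\Vdash k\in\dot A\}.$$
This set grows as $r$ gets stronger. Say that a pair $(r,t)\in\PP\times\PP$ is \emph{bounded by $m$} if $a(r')\cap a(t')\subseteq m$ for all $(r',t')\leq(r,t)$, and \emph{bounded} if this holds for some $m\in\N$. Let $D_n$ consist of the pairs $(r,t)$ such that $r$ decides $\dot A\cap n$ and one of the following holds:
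\begin{enumerate}
\item[(a)] $(r,t)$ is bounded,
\item[(b)] $(r,t)$ has no bounded extension and $a(r)\cap a(t)\not\subseteq n$.
\end{enumerate}
The set $D_n$ is open. It is also dense. Indeed, a pair with no bounded extension is in particular not bounded by $n$, so it has an extension satisfying (b), and deciding $\dot A\cap n$ takes one more extension. Apply Lemma \ref{pairs} and define the code $c\in W$ by $c(\sigma)=a(q_\sigma)$.

Now work in $W[H]$, where $q\in H$, and take $z$ as in Lemma \ref{pairs}\,(3). Each $q_{z[n]}$ is in $H$. It also decides $\dot A\cap n$, by Lemma \ref{pairs}\,(2) applied with any $\tau\in M_n$ having a different top row. Hence $A=\widehat c(z)$.

To see that $c$ is tame, fix $n\geq1$. As $M_n$ is finite, one number $m$ bounds all the bounded pairs $(q_\sigma,q_\tau)$ with $\sigma,\tau\in M_n$. Let $y,y'\in(2^\omega)^\omega$ satisfy $y(0)\rest n\neq y'(0)\rest n$. Their corners are finite, so Lemma \ref{pairs} applies to them even if $y,y'\notin W$. Thus the pairs
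$$e_j=(q_{y[j]},q_{y'[j]}),\qquad j\geq n,$$
form a decreasing sequence with $e_j\in D_j$, and $\widehat c(y)\cap\widehat c(y')$ is the increasing union of the sets $a(q_{y[j]})\cap a(q_{y'[j]})$. If $e_n$ is bounded, this union is included in $m$. Otherwise $e_n$ satisfies (b), so no $e_j$ is bounded. Then each $e_j$ belongs to $D_j$ by virtue of (b), so the union has an element $\geq j$ for every $j\geq n$, and it is infinite.
\end{proof}

\begin{theorem}[\cite{ghk}]\label{main}
In the Sacks model each almost disjoint family of cardinality $\mathfrak c=\omega_2$ has an $\R$-embeddable subfamily of cardinality $\omega_2$.
\end{theorem}

\begin{proof}
Work in $V[G]$. Enumerate the family without repetitions as $\{A_\delta\mid\delta\in E\}$, where $E$ is the stationary set $\{\delta<\omega_2\mid cf(\delta)=\omega_1\}$. For $\delta\in E$, fact (S3) lets us apply Proposition \ref{coding} with $W=V[G_\delta]$. We get a code $c_\delta$, tame in $V[G]$, and a matrix $z_\delta$ such that
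$$A_\delta=\widehat{c_\delta}(z_\delta),\qquad c_\delta\in V[G_\delta],\qquad x_\delta:=z_\delta(0)\notin V[G_\delta].$$

A code is essentially a real, so by (S2) each $c_\delta$ lies in $V[G_\gamma]$ for some $\gamma<\delta$. By the pressing down lemma one $\gamma$ works for $\omega_2$ many $\delta$. By (S1) there are only $\omega_1$ codes in $V[G_\gamma]$. So there are a code $c$ and a set $I\subseteq E$ of cardinality $\omega_2$ such that $c_\delta=c$ for all $\delta\in I$.

By (S2) every real belongs to some $V[G_\beta]$ with $\beta<\omega_2$, and then it can be equal to $x_\delta$ only for $\delta<\beta$. So we may shrink $I$, keeping its cardinality, to make the reals $x_\delta$ for $\delta\in I$ distinct.

Given $n\geq 1$, take $m$ from the tameness of $c$. If $\delta,\eta\in I$ and $x_\delta\rest n\neq x_\eta\rest n$, then $A_\delta\cap A_\eta=\widehat c(z_\delta)\cap\widehat c(z_\eta)$ is finite by almost disjointness, and so it is included in $m$. By Lemma \ref{criterion} the family $\{A_\delta\mid\delta\in I\}$ is $\R$-embeddable.
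\end{proof}

\end{document}
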